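\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=28mm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{keytheorem}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\hO}{\widehat{\mathcal{O}}}

\begin{document}

\title{A Short Proof for the Embedded Resolution of Surface Singularities in Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The goal of this paper is a short proof that a surface in a regular $3$-dimensional variety can be resolved by repeatedly blowing up the locus where an upper semicontinuous local invariant is maximal. This is the main theorem of Perlega's thesis \cite{Per}; see also Hauser and Perlega \cite{HP}. The ground field $K$ is algebraically closed, and its characteristic plays no role in the argument.

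\subsection{Resolution via an upper semicontinuous invariant}

A stage of the resolution process is recorded by a \emph{resolution setting} $\X=(W,X,E)$. It consists of a regular $3$-dimensional variety $W$, a reduced surface $X\subseteq W$ and a simple normal crossings divisor $E$ whose components carry an age and a label. The precise definition, given in Section \ref{settings}, includes all settings of \cite{Per} and all triples $(W,X,\emptyset)$. We order $\N^5$ lexicographically and put $\gamma_0=(1,1,0,0,0)$.

\begin{maintheorem}
To each resolution setting $\X$ one can assign a function $i_\X:X\to\N^5$, with finitely many values and $i_\X\geq\gamma_0$, such that the following hold:
\begin{enumerate}[(1)]
\item At a closed point $a$, the value $i_\X(a)$ depends only on the $K$-algebra $\hO_{W,a}$, the ideals of $X$ and of the components of $E$ through $a$, and their ages and labels.
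\item If $i_\X(a)=\gamma_0$, then $X$ is regular at $a$ and $X\cup E$ has simple normal crossings at $a$.
\item The function $i_\X$ is upper semicontinuous.
\item If $\max i_\X>\gamma_0$, then the locus $X_{\max}$ where $i_\X$ is maximal is regular and has simple normal crossings with $E$. It lies in $\Sing(X)\cup E$ and in the locus of maximal order of $X$.
\item In this case the blowup of $X_{\max}$ yields a resolution setting $\X'$, and $i_{\X'}<\max i_\X$ at all points of $X'$ over $X_{\max}$.
\end{enumerate}
Consequently, every reduced surface $X\subseteq W$ has an embedded resolution by blowups in regular centers lying over $\Sing(X)$.
\end{maintheorem}

\subsection{State of the art}

Embedded resolution of surfaces in positive characteristic is due to Abhyankar \cite{Abh66a}, \cite{Abh66b}; see \cite{Cut11} for an exposition. A much shorter proof was outlined by Hironaka \cite{Hir84} and worked out by Cutkosky \cite[Ch.~7]{Cut04}, \cite{Cut09}. In the form of \cite{Cut09}, it first makes the locus of maximal order finite and then distinguishes three cases according to the directrix. In the main case it follows three numbers $(\beta,1/\varepsilon,\alpha)$ attached to a polygon in ``very well prepared'' coordinates. Cossart, Jannsen and Saito \cite{CJS} extended this method to excellent surfaces. In these proofs the centers are not prescribed by an invariant. Cossart and Schober \cite{CS} found an invariant which decreases along the algorithm of \cite{CJS}, but it is not upper semicontinuous.

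Other proofs were given by Benito and Villamayor \cite{BV} and by Kawanoue and Matsuki \cite{KM}. The proof in \cite{Per} maximizes invariants of coefficient ideals over all formal flags, and controls them by a version of Moh's bound.

\subsection{Results and methods of the paper}

Our invariant has the form $(o,c,h,r,l)$ and differs from the one in \cite{Per}. Most of its ingredients are classical.
\begin{itemize}
\item The pair $(o,c)$, the ages and the labels are standard bookkeeping, used here as in \cite{Per}.
\item Our terminal points, at which blowups of curves suffice to lower $(o,c)$, are a variant of Abhyankar's good points \cite{Abh88}. Working with translations and rescalings of a monic polynomial over a $2$-dimensional ring also goes back to him \cite{Abh66b}.
\item The number $\beta$, its transformation rules and the notion of a solvable vertex are Hironaka's \cite{Hir84}. Good points and Hironaka's polygon are also used together in \cite[\S6]{CS}.
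\end{itemize}

The simplification comes from three choices.

First, terminal points are defined by their behavior under blowup and not by a normal form. That almost all points are terminal then follows by a short induction without coordinates.

Second, we carry a monomial factor along with the equation. This lets us follow $\beta$ under point-blowups alone, with no case distinction by the directrix and no preparation of the singular curves. No further invariant of the polygon is needed: if $\beta$ becomes constant, we exchange the two variables and apply the same proposition again.

Third, $h$ counts the point-blowups needed to reach the terminal case. Unlike the flag invariant of \cite{Per}, it is not read off from a single equation. In return it involves no coordinates, so no invariance under coordinate changes has to be proved.

\subsection{Structure of the paper}

Section \ref{settings} introduces resolution settings and Section \ref{cleaning} contains one lemma on monic polynomials. Section \ref{terminal} treats the terminal case. In Section \ref{points}, the core of the proof, we show that point-blowups lead to the terminal case. Section \ref{invariant} defines the invariant and proves the Main Theorem.

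\subsection{Notation, conventions and prerequisites}

Points are closed unless stated otherwise, and curves are irreducible. A regular closed subset $Z$ has \emph{simple normal crossings with $E$} if, at each point of $Z$, the set $Z$ and the components of $E$ through the point are defined by subsets of one regular system of parameters. For a regular curve this means that at most one of these components fails to contain the curve, and that this one is transversal to it. The condition can be tested in the completion and holds at all but finitely many points of any curve.

Besides the Weierstrass preparation theorem, the charts of a blowup and the compatibility of blowups with completion, we use two standard facts.
\begin{enumerate}
\item[(P1)] Let $f$ be a local equation of a hypersurface in $W$. The points where $f$ has order $\geq c$ form the zero set of the ideal generated by the images of $f$ under differential operators of order $<c$. In $\hO_{W,a}=K[[x,y,z]]$, this ideal is generated by the Hasse derivatives of order $<c$ of any equation, in any coordinates \cite[Ch.~1]{Kaw}. In particular, the order is upper semicontinuous, and it is $\geq c$ along a regular curve $V(x,z)$ only if $f\in(x,z)^c$.
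\item[(P2)] A reduced local ring essentially of finite type over $K$ has finite normalization and reduced completion, and normalization commutes with completion \cite[7.8.3]{EGA}.
\end{enumerate}

\section{Resolution settings}\label{settings}

In this section we fix the objects to be resolved, introduce the pair $(o,c)$, and check that it does not increase under blowup.

\begin{definition}
A \emph{resolution setting} $\X=(W,X,E)$ consists of a regular $3$-dimensional variety $W$, a reduced closed subscheme $X$ of pure dimension $2$, and a simple normal crossings divisor $E$ sharing no component with $X$. Each component of $E$ carries two positive integers, its \emph{age} and its \emph{label}. Components which meet have different labels. At each point $a\in X$, with $o=\ord_aX$, we require:
\begin{enumerate}
\item[(S1)] All components of $E$ through $a$ have age $\geq o$. Those of age $o$ are called \emph{new} at $a$, the others \emph{old}.
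\item[(S2)] Some vector tangent to all new components at $a$ is not a zero of the initial form of an equation of $X$.
\end{enumerate}
\end{definition}

Let $Y$ be the union of $X$ and the components of age $>o$, and put $c=\ord_aY$. Thus $c-o$ is the number of old components at $a$. The set $S$ of all points of $X$ with the same pair $(o,c)$ as $a$ is the \emph{stratum} of $a$.

At a point $b$ near $a$, the order of $X$ is at most $o$. If it equals $o$, then each old component at $b$ is old at $a$. So $(o,c)$ is upper semicontinuous, and there are finitely many strata, all locally closed. Near $a$, the stratum $S$ is the set where $Y$ has order $\geq c$. If $c\geq2$, then $S\subseteq\Sing(Y)\subseteq\Sing(X)\cup E$ and $\dim S\leq1$. The $1$-dimensional components of $S$ are then called the \emph{curves of $S$}.

\begin{definition}
A \emph{permissible center} is a regular closed subset $Z\subseteq W$ which has simple normal crossings with $E$ and lies in a single stratum with $c\geq2$. Let $\pi:W'\to W$ be its blowup. The \emph{transform} $\X'=(W',X',E')$ consists of the strict transform $X'$ of $X$ and of $E'=\pi^{-1}(E\cup Z)$. Strict transforms of components keep their age and label. Exceptional components get the age $o$ and labels larger than all previous ones.
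\end{definition}

A regular system of parameters $(x,y,z)$ of $\hO_{W,a}$ is \emph{adapted} if each new component at $a$ is $V(x)$ or $V(y)$, and the monomial $z^c$ occurs in an equation of $Y$. Then $z^o$ occurs in an equation of $X$.

\begin{lemma}\label{adapted}
Adapted parameters exist at each point $a\in X$. If a permissible center $Z$ is a curve at $a$, they can be chosen with $Z=V(x,z)$. If $c=1$, then $X$ is regular and $X\cup E$ has simple normal crossings at $a$.
\end{lemma}

\begin{proof}
Let $L$ be the space of vectors tangent to all new components. The initial forms of $X$ and of the old components do not vanish identically on $L$. So their product, the initial form of $Y$, is non-zero at some $\xi\in L$. Choose parameters with $dx(\xi)=dy(\xi)=0$ such that $x,y$ include equations of the new components. They are adapted.

If $Z$ is a curve, the initial form of $Y$ vanishes on $T_aZ$ by (P1), so $\xi\notin T_aZ$. A new component containing $Z$ has tangent plane $T_aZ+K\xi$, so there is at most one. There is also at most one which does not contain $Z$, and it is transversal to $Z$. Hence the above choice can be made with $x$ and $z$ in the ideal of $Z$.

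If $c=1$, there are no old components, and $x,y$ together with an equation of $X$ form a regular system of parameters.
\end{proof}

\begin{lemma}\label{blowup}
Let $Z$ be a permissible center, $a\in Z$, and $(x,y,z)$ adapted parameters, with $Z=V(x,z)$ if $Z$ is a curve at $a$. Let $a'\in X'$ lie over $a$.
\begin{enumerate}[(1)]
\item If $a$ is isolated in $Z$, then $a'$ lies in the $x$-chart or the $y$-chart. Otherwise $a'$ lies in the $x$-chart, and there are only finitely many such points $a'$.
\item The pair $(o',c')$ at $a'$ is at most $(o,c)$, and $\X'$ is a resolution setting.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ be an equation of $X$ with initial form $G$. In the curve case $g\in(x,z)^o$, so $G$ does not involve $y$. The surface $X'$ meets $\pi^{-1}(a)$ in the zero set of $G$, and $G(0,0,1)\neq0$. This gives (1).

By symmetry, let $a'$ lie in the $x$-chart. There are parameters $(x,y',z')$ at $a'$ with $z=x(z'+\lambda)$, and with $y=x(y'+t)$ in the point case and $y=y'$, $t=0$ in the curve case. The equation $g/x^o$ of $X'$ restricts on $V(x,y')$ to $G(1,t,z'+\lambda)$, a polynomial of degree $o$. Thus $o'\leq o$, and (S1) holds at $a'$.

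If $o'<o$, no component is new at $a'$ and (S2) is trivial. If $o'=o$, then $z'^o$ occurs in $g/x^o$, and the new components are $V(x)$ and possibly $V(y')$. So (S2) holds. The old components are then strict transforms of old components, so $c'\leq c$.
\end{proof}

We call $a'$ \emph{equiconstant} if $(o',c')=(o,c)$, and then write $S'$ for its stratum. At such a point the exceptional divisor is new, and the surface $Y'$ associated with $S'$ is the strict transform of $Y$. Until Section \ref{invariant} we only consider strata with $c\geq2$.

\section{Cleaning}\label{cleaning}

In this section we show how to maximize the least exponent of a monic polynomial by a translation of the variable. Let $R=K[[x,y]]$ and
\[F=T^c+F_1T^{c-1}+\cdots+F_c\in R[T].\]
If $x^iy^j$ occurs in $F_k$, we call $(i/k,j/k)$ an \emph{exponent} of $F$. The exponents lie in $\frac1{c!}\N^2$, on which we use two well-orderings. The \emph{lexicographic order} compares pairs $(i,j)$ first by $i$ and then by $j$. The \emph{graded order} compares them first by $i+j$ and then by $j$.

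Let $v(F)$ be the least exponent of $F$ in the lexicographic order, and $w(F)$ the least in the graded order. For $g\in R$, let $v(g)$ and $w(g)$ be the least pair $(i,j)$ such that $x^iy^j$ occurs in $g$. The minimum of the empty set is $\infty$. In the following, $\mu$ stands for $v$ or $w$, and inequalities refer to the corresponding order.

\begin{definition}
Assume $\mu(F)\neq\infty$. The \emph{initial polynomial} of $F$ is $T^c+\sum_k\lambda_kT^{c-k}\in K[T]$, where $\lambda_k$ is the coefficient of $F_k$ at $k\mu(F)$, and is zero if $k\mu(F)\notin\N^2$. We say that $F$ is \emph{$\mu$-clean} unless $\mu(F)\in\N^2$ and the initial polynomial has the form $(T-\lambda)^c$.
\end{definition}

With $F_0=1$, the coefficient of $T^{c-k}$ in $F(T+g)$ is $\sum_{n\leq k}\binom{c-n}{k-n}F_ng^{k-n}$. This formula and the definition give the following rules.
\begin{enumerate}[(a)]
\item If $\mu(g)\geq\mu(F)$, then $\mu(F(T+g))\geq\mu(F)$. If $\mu(g)>\mu(F)$, the translation changes neither $\mu(F)$ nor the initial polynomial.
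\item If $\mu(g)<\mu(F)$, then $\mu(F(T+g))=\mu(g)$, since the least term of $g^c$ cannot cancel in the constant coefficient.
\item If $\mu(F)=(i,j)\in\N^2$ and the initial polynomial is $(T-\lambda)^c$, then translation by $g=\lambda x^iy^j$ strictly increases $\mu(F)$.
\item If $F$ is $\mu$-clean and $F(0,0,T)=(T-\lambda)^c$, then $\lambda=0$.
\end{enumerate}

\begin{lemma}\label{clean}
Assume that $F$ is not of the form $(T-g)^c$ with $g\in R$, and let $\Sigma\subseteq\N^2$. There is a series $g\in R$ supported in $\Sigma$ such that $F(T+g)$ is $\mu$-clean or $\mu(F(T+g))\notin\Sigma$.
\end{lemma}

\begin{proof}
For $g$ supported in $\Sigma$, put $\varphi(g)=\mu(F(T+g))$, which is not $\infty$. By (c), it suffices to show that $\varphi$ attains a maximum.

If $\varphi(g_1)\leq\varphi(g_2)$, then $\mu(g_2-g_1)\geq\varphi(g_1)$, by (b) applied to $F(T+g_1)$. So for each $P\in\Sigma$, all series $g$ with $\varphi(g)>P$ have the same coefficient at $P$. Let $g_*$ have this coefficient at $P$, or the coefficient $0$ if there is no such $g$. Then $\mu(g_*-g)\geq\varphi(g)$ for every $g$, and (a) gives $\varphi(g_*)\geq\varphi(g)$.
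\end{proof}

\section{The terminal case}\label{terminal}

In this section we define terminal points and show that all but finitely many points are terminal. We then give a sufficient condition for a point to be terminal in terms of an equation of $Y$.

\subsection{Definition and genericity}

Let $a$ be a point of a stratum $S$. The \emph{branches} of $S$ at $a$ are the $1$-dimensional irreducible components of $\Spec\hO_{S,a}$. The \emph{label} $l(C)$ of a curve or branch $C$ of $S$ is the largest label of a component of age $o$ containing $C$, or $0$ if there is none.

We call $a$ \emph{tidy} if $S$ has at least one branch at $a$, each branch is regular and has simple normal crossings with $E$, and different branches have different labels. All branches of one curve have the same label. So a curve of $S$ through a tidy point $a$ has only one branch there. By (P2) it is regular at $a$, and hence it is a permissible center in a neighborhood of $a$. An equiconstant point over $a$ in the blowup of such a curve is called a \emph{curve successor} of $a$.

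\begin{definition}
A point $a$ is \emph{terminal} if it is tidy, and repeatedly passing to curve successors never leads to a point which is not tidy.
\end{definition}

Thus $a$ is terminal if and only if it is tidy and all its curve successors are terminal.

For a curve $C$ of $S$, let $A$ be the local ring of $Y$ at the generic point of $C$, and $\overline A$ its normalization. We put
\[r(C)=\operatorname{length}_A(\overline A/A),\]
which is finite by (P2).

\begin{lemma}\label{rdrops}
Let a curve $C$ of $S$ be a component of a permissible center, and let $C'$ be a curve of $S'$ which dominates $C$. Then $r(C')<r(C)$.
\end{lemma}

\begin{proof}
The ring $A$ is reduced, $1$-dimensional and not regular. The blowup of its maximal ideal is $\Spec B$ with $A\subseteq B\subseteq\overline A$. This ideal becomes invertible in $B$, so $B\neq A$. The local ring of $Y'$ along $C'$ is a localization of $B$. Hence $r(C')\leq\operatorname{length}_A(\overline A/B)<r(C)$.
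\end{proof}

\begin{proposition}\label{generic}
All but finitely many points of $S$ are terminal.
\end{proposition}

\begin{proof}
It suffices to prove this on each curve $C$ of $S$. We use induction on $r(C)$, for all settings at once. After removing from $W$ a closed set which meets $C$ in finitely many points, we may assume that $S=C$ is a permissible center. Then all its points are tidy.

Blow up $C$. Each component of $S'$ either maps to a point or is a curve dominating $C$. By Lemma \ref{rdrops} and induction, a curve of the second kind has only finitely many non-terminal points. So the non-terminal points of $S'$ have finite image in $C$, and every point of $C$ outside this image is terminal.
\end{proof}

\subsection{Frames and a criterion for the terminal case}

\begin{definition}
A \emph{frame} $(x,y,z;M,F)$ at $a$ consists of adapted parameters, an element $M\in R=K[[x,y]]$ which is a unit times a monomial, and a monic polynomial $F\in R[T]$ of degree $c$, such that
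\[f=M^cF(z/M)=z^c+\sum_{k=1}^cM^kF_kz^{c-k}\]
is an equation of $Y$. We say that $F$ has a \emph{$c$-fold point} if it has order $c$ at $(x,y,T)=(0,0,\lambda)$ for some $\lambda\in K$.
\end{definition}

By Weierstrass preparation, any adapted parameters belong to a frame with $M=1$. A frame can be \emph{translated} by a series $g\in R$ with $g(0)=0$: replace $F$ by $F(T+g)$ and $z$ by $z-Mg$. By (P2), $f$ is not a $c$-th power. So Lemma \ref{clean} applies to the polynomial $F$ of any frame.

\begin{proposition}\label{criterion}
Assume that $a$ lies on a new component and has a frame in which $F$ has no $c$-fold point. Then $a$ is terminal.
\end{proposition}

\begin{proof}
After multiplying $z$ by a unit, we have $M=x^my^n$. Since $f$ has order $c$, we know that $M\neq1$. We use induction on $m+n$.

We first show that $\Spec\hO_{S,a}=V(z,M)$ as sets. If $m>0$, then $f\in(x,z)^c$, so the left-hand side contains $V(x,z)$ by (P1). The same holds for $V(y,z)$ if $n>0$.

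Conversely, let $\mathfrak p\subseteq\hO_{W,a}$ be a prime ideal containing all Hasse derivatives of $f$ of order $<c$. If $M\in\mathfrak p$, then $f\in\mathfrak p$ gives $z\in\mathfrak p$. Suppose that $M\notin\mathfrak p$. Put $B=\hO_{W,a}/\mathfrak p$, and let $\tau=z/M$ in its field of fractions. The chain and product rules, applied to
\[F(x,y,T)=M^{-c}f(x,y,MT),\]
show that all Hasse derivatives of $F$ of order $<c$ vanish at $(x,y,\tau)$. In particular, $\tau$ is integral over $B$. So the residue map $B\to K$ extends to $B[\tau]$. If $\lambda$ is the image of $\tau$, then $F$ has order $c$ at $(0,0,\lambda)$, a contradiction.

The branches of $S$ at $a$ are therefore $V(x,z)$ if $m>0$ and $V(y,z)$ if $n>0$. They lie in all old components, and the new components are among $V(x)$ and $V(y)$. So each branch has simple normal crossings with $E$. If there are two branches, each new component contains exactly one of them. As a new component exists, their labels differ. Hence $a$ is tidy.

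By symmetry, it remains to consider the blowup of $V(x,z)$ when $m>0$. By Lemma \ref{blowup} we may work in the chart $z=xz'$. There $Y'$ has the equation $M'^cF(z'/M')$ with $M'=M/x$. If $M'=1$, there is no curve successor, since $F$ has no $c$-fold point. Otherwise the equation restricts to $z'^c$ on the fiber over $a$. A curve successor then satisfies $z'=0$, lies on the new component $V(x)$, and has the frame $(x,y,z';M',F)$. It is terminal by induction.
\end{proof}

\section{Point-blowups in the non-terminal case}\label{points}

The goal of this section is to show that point-blowups lead to the terminal case after finitely many steps. An equiconstant point over $a$ in the blowup of the point $a$ is called a \emph{point successor} of $a$.

\begin{definition}
A frame is \emph{clean} if $F$ is $v$-clean and $v(F)=(\alpha,\beta)$ satisfies $\alpha<1$.
\end{definition}

The number $\beta\in\frac1{c!}\N$ is attached to the frame. It need not be an invariant of the point.

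\begin{lemma}\label{cleanframe}
If $(x,y,z)$ are adapted parameters at $a$, there is a clean frame at $a$ whose first two parameters are $x,y$, in this order.
\end{lemma}

\begin{proof}
Start with the frame with $M=1$, and translate it according to Lemma \ref{clean} with $\mu=v$ and $\Sigma=\N^2\setminus\{(0,0)\}$. The resulting $F$ still has order $c$ at the origin, so $v(F)=(\alpha,\beta)\neq(0,0)$. Thus $F$ is $v$-clean in both cases of the lemma. With $e=\lfloor\alpha\rfloor$, replace $M$ by $x^eM$ and each $F_k$ by $F_k/x^{ek}$.
\end{proof}

\begin{proposition}\label{step}
Let $a$ be a non-terminal point on a new component, with a clean frame $(x,y,z;M,F)$. Each point successor $a'$ of $a$ has a clean frame $(x',y',z';M',F')$ with the following properties:
\begin{enumerate}[(1)]
\item If $a'$ lies on the strict transform of $V(x)$, then $x'=x/y$, $y'=y$ and $\beta'<\beta$.
\item Otherwise $x'=x$, $y'=y/x-t$ for some $t\in K$, and $\beta'\leq\beta$.
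\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition \ref{criterion}, $F$ has a $c$-fold point, and by (d) this point is the origin. So all exponents $(i,j)$ of $F$ satisfy $i+j\geq1$.

(1): By Lemma \ref{blowup}, $a'$ lies in the $y$-chart. Put
\[x=x'y',\quad y=y',\quad z=y'z',\qquad M'=M,\quad F_k'=F_k/y^k.\]
The exponents of $F'$ arise from those of $F$ by the map $(i,j)\mapsto(i,i+j-1)$, with the same coefficients. This map preserves the lexicographic order, and a pair is integral if and only if its image is. Hence $F'$ is $v$-clean and $v(F')=(\alpha,\alpha+\beta-1)$. Since $\alpha<1$, we get $\beta'<\beta$.

(2): Here $a'$ lies in the $x$-chart. Let $t$ be the value of $y/x$ at $a'$, and expand all elements of $R$ in $x$ and $y_1=y-tx$. As $y_1\equiv y\pmod x$, the lexicographically least term of a series keeps its exponent and its coefficient. So $F$ is still $v$-clean with $v(F)=(\alpha,\beta)$.

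Let $\Sigma$ be the set of pairs in $\N^2$ which are lexicographically larger than $(\alpha,\beta)$. Translate the frame according to Lemma \ref{clean}, with this $\Sigma$ and $\mu=w$. By (a), $F$ remains $v$-clean with $v(F)=(\alpha,\beta)$, and it still has order $c$ at the origin. Let $w(F)=(i_0,j_0)$. Both $(i_0,j_0)$ and $(\alpha,\beta)$ are exponents of $F$. So $i_0\geq\alpha$ and $i_0+j_0\leq\alpha+\beta$, which gives
\[j_0\leq\beta.\]
Moreover, $F$ is now $w$-clean. If $(i_0,j_0)=(\alpha,\beta)$, this holds because $F$ is $v$-clean. Otherwise $(i_0,j_0)$ is non-integral or lies in $\Sigma$, and in the latter case it holds by the choice of the translation.

Put $e=\lfloor i_0+j_0\rfloor\geq1$ and
\[x=x',\quad y_1=x'y',\quad z=x'z',\qquad M'=x^{e-1}M,\quad F_k'=F_k/x^{ek}.\]
The exponents now change by the map $(i,j)\mapsto(i+j-e,j)$, so $F_k'\in K[[x',y']]$. This map turns the graded order into the lexicographic order, and again a pair is integral if and only if its image is. Hence $F'$ is $v$-clean, with $\alpha'=i_0+j_0-e<1$ and $\beta'=j_0\leq\beta$.

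It remains to check that we have obtained frames at $a'$. In both cases $f'=M'^cF'(z'/M')$ is the strict transform of $f$. The elements $x$ and $y$ are units times monomials in $x',y'$. So the same holds for $M'$, and the new components at $a'$ are among $V(x')$ and $V(y')$. Finally, let $\lambda$ be the value of $z'$ at $a'$. Since $f'$ has order $c$ there, $f'(0,0,z')=(z'-\lambda)^c$. If $\lambda\neq0$, then $M'$ is a unit and $F'(0,0,T)=(T-\lambda/M'(0))^c$, contrary to (d). Thus $\lambda=0$, and $(x',y',z')$ are adapted parameters.
\end{proof}

\begin{example}
Consider Hauser's example \cite{Hau} $f=z^2+xy(x+y)^2$ in characteristic $2$, with new components $V(x)$ and $V(y)$. Its residual order increases from $2$ to $3$ at the point $t=1$ of the $x$-chart. The frame with $M=1$ is clean, with $(\alpha,\beta)=(\frac12,\frac32)$. We have $F_2=xy_1^3+x^2y_1^2$, and translation by $xy_1$ removes the second term. Then $e=2$, $M'=x'$ and $F'=T^2+y'^3$, so $\beta'=\frac32=\beta$.
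\end{example}

A \emph{chain} is a sequence $a_0,a_1,\ldots$ of non-terminal points in which each $a_{n+1}$ is a point successor of $a_n$.

\begin{proposition}\label{finite}
There is no infinite chain. Only finitely many chains start at a given point.
\end{proposition}

\begin{proof}
Suppose that $a_0,a_1,\ldots$ is an infinite chain. After dropping the first term, each $a_n$ lies on a new component. Choose a clean frame at $a_0$ and carry it along the chain by Proposition \ref{step}. The number $\beta\in\frac1{c!}\N$ can drop only finitely often. After dropping further terms, we are therefore always in case (2), so that
\[x_n=x,\qquad y_{n+1}=y_n/x-t_n\qquad\text{with }t_n\in K.\]
If some $t_n$ is non-zero, then $V(x)$ is the only new component at $a_{n+1}$. So we may also assume that all $t_n$ vanish or that $V(x)$ is the only new component at $a_0$. Put
\[u=y_0-\sum_{k\geq0}t_kx^{k+1}.\]
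In either case $(u,x,z_0)$ are adapted parameters at $a_0$. For every $n$, the element
\[u/x^n=y_n-\sum_{k\geq n}t_kx^{k-n+1}\]
vanishes at $a_n$. Thus $a_{n+1}$ lies on the strict transform of $V(u/x^n)$.

Now start again, with a clean frame at $a_0$ whose first parameter is $u$ and whose second is $x$. It exists by Lemma \ref{cleanframe}. Carry this frame along the same chain. By induction, its first two parameters at $a_n$ are $u/x^n$ and $x$, and every step is in case (1). So $\beta$ drops infinitely often, a contradiction.

By Proposition \ref{generic}, each point has only finitely many non-terminal point successors. The second assertion now follows from K\H{o}nig's lemma.
\end{proof}

\section{The resolution invariant}\label{invariant}

In this section we define the invariant and deduce the Main Theorem from Lemma \ref{rdrops} and Propositions \ref{generic} and \ref{finite}.

\subsection{Definition of the invariant}

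For a non-terminal point $a$, let $h(a)\geq1$ be the largest number of terms in a chain starting at $a$. For a terminal point $a$, let $(r,l)$ be the largest of the pairs $(r(C),l(C))$, where $C$ runs through the curves of $S$ through $a$. We set
\[i_\X(a)=\begin{cases}
(1,1,0,0,0)&\text{if $c=1$,}\\
(o,c,h(a),0,0)&\text{if $c\geq2$ and $a$ is not terminal,}\\
(o,c,0,r,l)&\text{if $c\geq2$ and $a$ is terminal.}
\end{cases}\]
By Proposition \ref{generic}, this function has finitely many values. A non-closed point is given the least value taken at the closed points of its closure. It then suffices to verify the Main Theorem at closed points. Property (2) is contained in Lemma \ref{adapted}.

To see property (1), consider an isomorphism of completed local rings which respects $X$, $E$, ages and labels. It preserves $(o,c)$ and $Y$. By (P1) it preserves the branches of $S$ with their labels, and hence tidiness. Blowups commute with completion, so it matches point successors and curve successors together with their completed local rings. It also preserves the ages there and the relative order of the labels, and tidiness depends on the labels only through this order. So it preserves terminality and $h$. Finally, by (P2), the number $r(C)$ of a curve which is regular at $a$ can be computed in the localization of $\hO_{Y,a}$ at the corresponding branch.

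\subsection{Upper semicontinuity and permissibility of the top locus}

\begin{keytheorem}\label{usc}
The function $i_\X$ is upper semicontinuous.
\end{keytheorem}

\begin{proof}
Since $(o,c)$ is upper semicontinuous, it suffices to show that $\{a\in S:i_\X(a)\geq\gamma\}$ is closed in $S$, where $\gamma=(o,c,h,r,l)$ and $S$ is the stratum of $(o,c)$. This is trivial for $c=1$. Let $c\geq2$. If $h>0$, the set is finite by Proposition \ref{generic}. If $h=0$, it is the union of the finitely many non-terminal points and of the curves $C$ of $S$ with $(r(C),l(C))\geq(r,l)$.
\end{proof}

\begin{keytheorem}\label{perm}
If $\max i_\X>\gamma_0$, then $X_{\max}$ is a permissible center.
\end{keytheorem}

\begin{proof}
Let $\max i_\X=(o,c,h,r,l)$. Then $c\geq2$, and the stratum $S$ of $(o,c)$ is closed. If $h>0$, then $X_{\max}$ is a finite subset of $S$. If $h=0$, all points of $S$ are terminal, and $X_{\max}$ is the union of the curves $C$ of $S$ with $(r(C),l(C))=(r,l)$. All points of $S$ are tidy, so these curves are regular and have simple normal crossings with $E$. Since they have the same label, they are disjoint.
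\end{proof}

\subsection{Decrease under blowup of the top locus}

\begin{keytheorem}\label{drop}
Assume that $\max i_\X>\gamma_0$, and let $\X'$ be the transform of $\X$ under the blowup $\pi$ of $X_{\max}$. If $a'\in X'$ lies over $a\in X_{\max}$, then $i_{\X'}(a')<i_\X(a)$.
\end{keytheorem}

\begin{proof}
By Lemma \ref{blowup} we may assume that $a'$ is equiconstant. If $a$ is not terminal, the center is finite and $a'$ is a point successor of $a$. Then $a'$ is terminal or $h(a')<h(a)$, and the invariant drops in both cases.

Let $a$ be terminal. Near $a$, the center is the curve $C$ of $S$ with the largest pair $(r(C),l(C))$. So $a'$ is a curve successor of $a$ and is terminal. Let $C'$ be a curve of $S'$ through $a'$. Since $(o,c)$ is maximal on $X$, Lemma \ref{blowup} shows that $\pi(C')$ lies in $S$ and is not a point. Thus $C'$ dominates a curve $C_1$ of $S$ through $a$.

If $C_1=C$, then $r(C')<r(C)$ by Lemma \ref{rdrops}. Otherwise $\pi$ is an isomorphism over the generic point of $C_1$, and $l(C_1)\neq l(C)$. Hence
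\[(r(C'),l(C'))=(r(C_1),l(C_1))<(r(C),l(C)).\]
So every curve of $S'$ through $a'$ has a smaller pair than $C$.
\end{proof}

\subsection{Conclusion}

Theorems \ref{usc}, \ref{perm} and \ref{drop}, together with Lemma \ref{blowup}, give properties (3), (4) and (5) of the Main Theorem. Now start with $(W,X,\emptyset)$ and blow up $X_{\max}$ repeatedly. Outside the center the invariant is unchanged, so its maximum drops at each step. Since $\N^5$ is well-ordered, the maximum reaches $\gamma_0$ after finitely many steps. The strict transform of $X$ is then regular, and its total transform has simple normal crossings. Each center lies in the singular locus of the current strict transform or in the exceptional divisor. By induction, it lies over $\Sing(X)$. This proves the Main Theorem.

\end{document}
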